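# A short elementary proof of the robust sub-Gaussian bound for trimmed Fréchet means

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartl, Lugosi, Oliveira and Rico proved that, in spaces of curvature bounded below, a trimmed estimator of the Fréchet mean is sub-Gaussian and withstands adversarial contamination. Their proof rests on Talagrand's concentration inequality and on a Hilbert-space structure theorem for tangent cones. We prove their theorem without either, for the same estimator and with smaller constants. The main tool is an inequality for suprema of products, proved by a short induction.

## 1. The theorem and what is new

### Setting

Let $(\mathcal X,d)$ be a complete separable geodesic space with curvature bounded below in the sense of Alexandrov. Let $X$ be a random point of $\mathcal X$, let $\mu$ minimize $b\mapsto\mathbb E\,d^2(X,b)$, and assume $V:=\mathbb E\,d^2(X,\mu)<\infty$.

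A *vector* is a constant-speed minimizing geodesic $u:[0,s_0]\to\mathcal X$ with $u(0)=\mu$. Write $|u|$ for its speed, and put
$$(au)(s)=u(as)\quad(a>0),\qquad \langle u,v\rangle=|u||v|\cos\angle(u,v),\qquad |u-v|^2=|u|^2+|v|^2-2\langle u,v\rangle .$$
Let $\log x$ be a vector on $[0,1]$ ending at $x$, chosen measurably. The choice is immaterial (Remark 1). For $b\ne\mu$ put
$$r_b=d(b,\mu),\qquad f_b(x)=\langle\log x,\log b\rangle/r_b .$$

The *hugging condition* of [1, 4] is that $1-\big(|\log x-\log b|^2-d^2(x,b)\big)/r_b^2\ge k>0$ for all $x$ and all $b\neq\mu$. Expanded, it reads
$$d^2(x,b)-d^2(x,\mu)\ \ge\ k\,r_b^2-2r_b\,f_b(x).\tag{1}$$
The moment parameters are
$$\nu_p=\sup_{b\ne\mu}\|f_b(X)\|_{L^p},\qquad\sigma=\nu_2,\qquad\rho(s)=\inf_{1\le p<\infty}\nu_p\,s^{1-1/p}.$$

Let $X_1,\dots,X_n$ be independent copies of $X$. An *$\varepsilon$-contamination* is obtained by changing at most $\varepsilon n$ of them. For $\delta\in(0,1)$ set
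$$\ell=\ln\frac2\delta,\qquad\bar\varepsilon=\min\{\varepsilon,\tfrac12-\varepsilon\},\qquad m=\big\lceil\max\{\ell,\bar\varepsilon n/2\}\big\rceil,\qquad t=\lfloor\varepsilon n\rfloor+m .$$
Assume $t<n/2$, which forces $\varepsilon<1/2$. Put $\theta=\varepsilon/\bar\varepsilon$, with $\theta=0$ if $\varepsilon=0$.

The *trimmed mean* $T(f)$ is the average of the values of $f$ on the contaminated sample, after the $t$ largest and the $t$ smallest are discarded. It is monotone and continuous in these values, and $T(af+c)=aT(f)+c$ for all real $a,c$. The estimator $\hat\mu$ is a minimizer of
$$\Psi(b)=\sup_{a\in\mathcal X}T\big(d^2(b,\cdot)-d^2(a,\cdot)\big).$$

**Theorem.** *Assume (1). With probability at least $1-\delta$, for every $\varepsilon$-contamination and every minimizer $\hat\mu$ of $\Psi$,*
$$d(\hat\mu,\mu)\le\frac{1+2\theta}{k}\left(160\sqrt{\frac Vn}+120\,\sigma\sqrt{\frac{\ln(2/\delta)}n}+80\,\rho(\varepsilon)\right).$$

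This implies the main theorem of Bartl, Lugosi, Oliveira and Rico [1, Theorem 4.4], whose bound is larger term by term:
$$\frac{928(1+\theta)}k\left(8\sqrt{\frac Vn}+\sigma\sqrt{\frac{\ln(3/\delta)}n}+\rho(\varepsilon)\right).$$
They also assume that $\mathcal X$ is "favorable", so that minimizers exist and can be selected measurably. Our bound holds for all minimizers at once and does not use that assumption.

### The previous proof

The proof in [1], the only one I know, reduces the theorem to two imported results.

* **The uniform trimmed-mean theorem** of Oliveira and Resende [2], which develops the method of Lugosi and Mendelson [3]. It uses symmetrization, the contraction principle [9], and Talagrand's concentration inequality in Bousquet's form [10]. Recent work on trimmed means in Euclidean space still relies on that inequality [11].
* **The structure theorem** of Le Gouic, Paris, Rigollet and Stromme [4]. It places $\log X$ in a Hilbert subspace of the tangent cone, on which every $\langle\cdot,\log b\rangle$ is linear. It uses ultratangent cones and the linear part of a tangent cone [5], the flatness theorem of Yokota and Le Gouic [6, 7], and the Lang–Schroeder inequality [8].

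### What is new

1. Lemma 1 replaces symmetrization, contraction and Talagrand's inequality together. Its proof needs only $1+x\le e^x$ and Jensen's inequality.
2. Lemma 4(b) replaces the structure theorem. We add a large multiple of the law of $\log X$ to a signed measure to make it positive, and expand a quadratic form.

Besides textbook measure theory, we use only the basic triangle-comparison facts listed in Section 4. The Lang–Schroeder inequality is proved as well.

Several ideas are borrowed. Comparing a trimmed mean with a clipped sum comes from [2, 3]. Lemma 3 is from [8], Lemma 4(a) is in [4], and the final minimax step is that of [1]. The induction in Lemma 1 is modelled on the usual proof of the contraction principle. The lemma is an analogue of Vitale's Gaussian inequality [12], and Grünwald and Mehta [13] derived related bounds from Talagrand's inequality. I have not seen Lemma 1 or its proof elsewhere.

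## 2. A product inequality

In Sections 2 and 3, $\mathcal F$ is any countable class of integrable functions. Let $\xi,\xi_1,\dots,\xi_n$ be independent uniform signs, independent of the data, and assume
$$R:=\mathbb E\sup_{f\in\mathcal F}\sum_{i=1}^n\xi_if(X_i)<\infty .$$

**Lemma 1.** *Let $\varphi:\mathbb R\to[\frac12,\infty)$ be $L$-Lipschitz, with $\mathbb E\,\varphi(f(X))\le1+c$ for all $f\in\mathcal F$. Then*
$$\mathbb E\sup_{f\in\mathcal F}\prod_{i=1}^n\varphi(f(X_i))\le e^{nc+2LR}.$$

*Proof.* By monotone convergence we may assume that $\mathcal F$ is finite. We show by induction on $n$ that, for all real numbers $(a_f)_{f\in\mathcal F}$,
$$\ln\mathbb E\max_f\ e^{a_f}\prod_{i\le n}\varphi(f(X_i))\ \le\ nc+\mathbb E\max_f\Big(a_f+2L\sum_{i\le n}\xi_if(X_i)\Big).\tag{2}$$
The lemma is the case $a_f=0$.

*The case $n=1$.* After adding a constant to all the $a_f$, we may assume $\max_fa_f=a_h=0$ for some $h\in\mathcal F$. For $a\le0$ and $y,y'\ge\frac12$ we have
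$$e^ay\le\max\{y',\ y+a/2\}.$$
Indeed, if $e^ay>y'$, then $y-e^ay=e^ay\,(e^{-a}-1)\ge-a/2$. With the Lipschitz condition this gives, pointwise,
$$\max_f\ e^{a_f}\varphi(f)\ \le\ \varphi(h)+\tfrac12\max_f\big(a_f+2L|f-h|\big)_+\ \le\ \varphi(h)+\tfrac12(S_++S_-),$$
where $S_\pm=\max_f\big(a_f\pm2L(f-h)\big)$. The last step uses $S_\pm\ge0$, which follows by taking $f=h$.

The terms in $h$ cancel in $S_++S_-$, so $\frac12(S_++S_-)=\mathbb E_\xi\max_f(a_f+2L\xi f)$. Evaluate at $X$, take expectations, and use $\ln x\le x-1$. This gives (2).

*The induction step.* Put
$$Z_f=2L\sum_{i<n}\xi_if(X_i),\qquad H=\max_f\big(a_f+Z_f+\ln\varphi(f(X_n))\big),\qquad\Lambda=\ln\mathbb E_{X_n}e^H .$$
Condition on $X_n$ and apply the induction hypothesis to the numbers $a_f+\ln\varphi(f(X_n))$. The left side of (2) is then at most
$$(n-1)c+\ln\mathbb E_{X_n}e^{\mathbb E_ZH}\ \le\ (n-1)c+\mathbb E_Z\Lambda .$$
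The inequality is Jensen's: $\mathbb E_{X_n}e^{\mathbb E_Z(H-\Lambda)}\le\mathbb E_Z\mathbb E_{X_n}e^{H-\Lambda}=1$. Finally, the case $n=1$, applied to the numbers $a_f+Z_f$, gives
$$\Lambda\le c+\mathbb E_{X_n,\xi_n}\max_f\big(a_f+Z_f+2L\xi_nf(X_n)\big).\qquad\blacksquare$$

By Markov's inequality, with probability at least $1-e^{-\ell}=1-\delta/2$,
$$\sum_{i=1}^n\ln\varphi(f(X_i))\le nc+2LR+\ell\qquad\text{for all }f\in\mathcal F.\tag{3}$$

## 3. Trimmed means

In this section $\nu_p=\sup_{f\in\mathcal F}\|f(X)\|_{L^p}$, and $\sigma$ and $\rho$ are defined from these numbers as before.

**Lemma 2.** *Suppose $\mathbb Ef(X)=0$ for all $f\in\mathcal F$, and $\sigma<\infty$. With probability at least $1-\delta$, for every $\varepsilon$-contamination,*
$$\sup_{f\in\mathcal F}T(f)\le2\sigma\sqrt{\frac\ell n}+32\,\frac tm\left(\frac{2R}n+\rho\Big(\frac mn\Big)\right).$$

*Proof.* If $\sigma=0$, then almost surely each $f$ has at most $t$ nonzero values on the contaminated sample, so $T(f)=0$. Assume $\sigma>0$ and put
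$$B=\inf_p\nu_p\Big(\frac nm\Big)^{1/p}=\frac nm\,\rho\Big(\frac mn\Big),\qquad A=B+\frac{2R}m,\qquad M=e^2A .$$
Then $M\ge A\ge B\ge\nu_1>0$. If $a=\nu_p(n/m)^{1/p}$ is finite, the inequality $(|s|-a)_+\le|s|^p/a^{p-1}$ gives $n\,\mathbb E(|f(X)|-a)_+\le ma$. Letting $a$ tend to $B$, we get
$$n\,\mathbb E(|f(X)|-B)_+\le mB.\tag{4}$$

*Step 1: few values are large.* Take $\varphi(s)=\max\{1,s/A\}$. Then $L=1/A$, and (4) allows $nc=mB/A$. The right side of (3) equals $m+\ell\le2m$. Each term on the left is nonnegative, and exceeds $2$ when $f(X_i)>M$. So, with probability at least $1-\delta/2$,
$$\#\{i:f(X_i)>M\}\le m\qquad\text{for all }f.\tag{5}$$

*Step 2: the clipped sum is small.* Let $\psi(s)=\max\{-M,\min\{s,M\}\}$. Take $\varphi=e^{\lambda\psi}$, where $1/\lambda=2M+\sigma\sqrt{n/\ell}$. Since $|\lambda\psi|\le\frac12$, we have $\varphi\ge\frac12$, we may take $L=2\lambda$, and
$$\varphi(s)\le1+\lambda\psi(s)+\lambda^2\psi(s)^2\le1+\lambda s+\lambda(|s|-B)_++\lambda^2s^2 .$$
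So (4) allows $nc=\lambda mB+n\lambda^2\sigma^2$. Divide (3) by $\lambda$. With probability at least $1-\delta/2$, for all $f$,
$$\sum_i\psi(f(X_i))\le mB+n\lambda\sigma^2+4R+\frac\ell\lambda\le2\sigma\sqrt{n\ell}+2mA+2mM.\tag{6}$$

*Step 3: comparison.* Assume (5) and (6). Fix $f$, and let $y_1\le\dots\le y_n$ be its values on the contaminated sample. At most $t-m$ points were changed, so by (5) at most $t$ of the $y_i$ exceed $M$. Thus $T(f)\le y_{n-t}\le M$. It follows that

* $\psi(y_i)\ge y_i$ for the $n-2t$ middle indices;
* $\psi(y_i)\ge T(f)$ for the top $t$ indices;
* $\psi(y_i)\ge-M\ge T(f)-2M$ for the bottom $t$ indices.

Summing gives $nT(f)\le\sum_i\psi(y_i)+2tM$. Each changed point moves the clipped sum by at most $2M$. Hence, by (6),
$$nT(f)\le2\sigma\sqrt{n\ell}+2mA+4tM\le2\sigma\sqrt{n\ell}+32\,tA,$$
because $2+4e^2<32$. Divide by $n$. $\blacksquare$

## 4. Geometry

We use three basic facts about a lower curvature bound (see [5] or [4, §2.1]). In each, $s\downarrow0$.

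**(G1)** For fixed vectors $u,v$: $\ d(u(s),v(s))=s|u-v|+o(s)$.

**(G2)** Uniformly over vectors $u,v$ of bounded speed defined on $[0,s]$: $\ d^2(u(s),v(s))\le s^2|u-v|^2+o(s^2)$.

**(G3)** If $x,y,z$ lie within $O(s)$ of $\mu$, and $q$ is the midpoint of a geodesic from $x$ to $y$, then
$$d^2(q,z)\ge\tfrac12d^2(x,z)+\tfrac12d^2(y,z)-\tfrac14d^2(x,y)-o(s^2).$$

(G1) says that angles exist, (G2) says that an angle is at least its comparison angle, and (G3) is the defining comparison inequality at a midpoint. The Euclidean forms of (G2) and (G3) hold because, on a disc of radius $O(s)$ in the model plane, normal coordinates distort distances by a factor $1+O(s^2)$.

**Lemma 3** (Lang–Schroeder). *For any vectors $u_1,\dots,u_N$ we have $\sum_{i,j}\langle u_i,u_j\rangle\ge0$.*

*Proof.* We use induction on $N$, the case $N=1$ being trivial. Write $u=u_1$, $v=u_2$ and $c=\frac14(|u|^2+|v|^2+2\langle u,v\rangle)$. Let $q$ be a midpoint of $u(s)$ and $v(s)$, and let $w$ be a vector with $w(s)=q$. Both depend on $s$. For any fixed vector $z$, (G3) and (G1) give
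$$s^{-2}d^2(q,z(s))\ge c+|z|^2-\langle u,z\rangle-\langle v,z\rangle-o(1).\tag{7}$$
The point $u(s)$ is the midpoint of $\mu$ and $u(2s)$. Apply (G3) again, and then (7) with $z=2u$:
$$s^{-2}d^2(u(s),q)\ge\tfrac12|w|^2+\tfrac12\big(c+2|u|^2-2\langle u,v\rangle\big)-|u|^2-o(1).$$
The left side tends to $\frac14|u-v|^2=c-\langle u,v\rangle$, so $|w|^2\le c+o(1)$. Now (G2) and (7) give
$$2\langle w,z\rangle\le|w|^2+|z|^2-s^{-2}d^2(q,z(s))+o(1)\le\langle u,z\rangle+\langle v,z\rangle+o(1).$$
So replacing the pair $u,v$ by the single vector $2w$ raises the double sum by at most $o(1)$. The new sum is nonnegative by induction. Let $s\downarrow0$. $\blacksquare$

Let $\Gamma$ be the space of vectors on $[0,1]$, which is Polish under the uniform metric. By (G1), $\langle\cdot,\cdot\rangle$ is Borel on $\Gamma\times\Gamma$.

**Lemma 4.** *Let $U$ be a random element of $\Gamma$ with $U(1)=X$, and let $U_1,\dots,U_n$ be independent copies of $U$.*

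*(a) For every $v\in\Gamma$, $\ \mathbb E\langle U,v\rangle=0$.*

*(b) For every countable set $S\subset\Gamma$ of nonzero vectors,*
$$\mathbb E\sup_{v\in S}\sum_{i=1}^n\xi_i\frac{\langle U_i,v\rangle}{|v|}\le\sqrt{nV}.$$

*Proof.* Let $P$ be the law of $U$, and let $[v]$ be the unit mass at $v$. For finite signed measures on $\Gamma$ with finite second moment, put $\langle\alpha,\beta\rangle=\iint\langle u,v\rangle\,d\alpha(u)\,d\beta(v)$. This is a symmetric bilinear form, and
$$\langle\alpha,\alpha\rangle\ge0\quad\text{whenever }\alpha\ge0.\tag{8}$$
To see this, normalize $\alpha$ and apply Lemma 3 to $N$ independent samples from it. Taking expectations gives $N\int|u|^2d\alpha+N(N-1)\langle\alpha,\alpha\rangle\ge0$. Let $N\to\infty$.

(a) For $u,v\in\Gamma$ and fixed $a>0$, the triangle inequality and (G1) give
$$d(u(1),v(s))\le(1-as)|u|+d(u(as),v(s))=|u|+s\big(|au-v|-a|u|\big)+o(s).$$
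If $|u|>0$, the coefficient of $s$ tends to $-\langle u,v\rangle/|u|$ as $a\to\infty$. Hence
$$\limsup_{s\downarrow0}\frac{d^2(u(1),v(s))-|u|^2}s\le-2\langle u,v\rangle,$$
and this is trivial if $|u|=0$. The quotient is bounded in absolute value by $|v|(2|u|+|v|)$. Its $P$-integral is nonnegative, because $\mu$ is a Fréchet mean. Fatou's lemma gives $\langle P,[v]\rangle\le0$, and integrating over $v$ gives $\langle P,P\rangle\le0$.

Now (8) with $\alpha=P+s[v]$ yields $0\le2s\langle P,[v]\rangle+s^2|v|^2$ for all $s>0$. Therefore $\langle P,[v]\rangle=0$.

(b) By monotone convergence we may assume that $S$ is finite. Fix a finite Borel partition of $\Gamma$. Let $P_i$ be $P$ conditioned on the cell containing $U_i$, and put $\eta=\sum_i\xi_iP_i$.

The measure $\eta$ has a bounded density with respect to $P$, so $aP-\eta\ge0$ for large $a$. By (a), $P$ is orthogonal to every measure. Hence (8) with $\alpha=aP-\eta+s[v]$ reads
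$$0\le\langle\eta,\eta\rangle-2s\langle\eta,[v]\rangle+s^2|v|^2\qquad(s\ge0).$$
Thus $\langle\eta,\eta\rangle\ge0$ and $\langle\eta,[v]\rangle\le|v|\sqrt{\langle\eta,\eta\rangle}$. The random signs remove the cross terms in the expectation of $\langle\eta,\eta\rangle$, so
$$\mathbb E\langle\eta,\eta\rangle=n\,\mathbb E\langle P_1,P_1\rangle\le n\,\mathbb E\int|u|^2dP_1(u)=nV .$$
It follows that $\mathbb E\max_{v\in S}\langle\eta,[v]\rangle/|v|\le\sqrt{nV}$.

Finally, refine the partition along a sequence that generates the Borel sets. The number $\langle P_i,[v]\rangle$ is the conditional expectation of $\langle U_i,v\rangle$ given the cell of $U_i$, so it converges to $\langle U_i,v\rangle$ in $L^1$. Since $S$ is finite, (b) follows. $\blacksquare$

## 5. Proof of the theorem

Let $\mathcal F$ consist of the functions $f_b$, with $b$ in a countable dense subset of $\mathcal X\setminus\{\mu\}$. By Lemma 4 with $U=\log X$, they are centered and $R\le\sqrt{nV}$. Also $\sigma\le\sqrt V<\infty$.

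Since $\ell>\frac12$ and $\lceil x\rceil\le2x$ for $x\ge\frac12$, we have $m\le\max\{2\ell,\varepsilon n\}$. The function $\rho$ is nondecreasing and $\rho(s)\le\sigma\sqrt s$, so
$$\rho(m/n)\le\sigma\sqrt{2\ell/n}+\rho(\varepsilon).$$
Moreover $t/m\le1+2\theta$. By Lemma 2, with probability at least $1-\delta$, for every contamination,
$$\sup_{f\in\mathcal F}T(f)\le\mathcal E:=(1+2\theta)\Big(64\sqrt{V/n}+48\,\sigma\sqrt{\ell/n}+32\,\rho(\varepsilon)\Big).$$

Work on this event, and put $D(b)=T\big(d^2(b,\cdot)-d^2(\mu,\cdot)\big)$. Applying $T$ to (1) gives
$$D(b)\ge k\,r_b^2-2r_b\,\mathcal E=k\,(r_b-\mathcal E/k)^2-\mathcal E^2/k.\tag{9}$$
This holds on the dense set, and trivially at $b=\mu$ with $r_\mu=0$. By continuity it holds for all $b$. Consequently
$$D(\hat\mu)\le\Psi(\hat\mu)\le\Psi(\mu)=\sup_a\big(-D(a)\big)\le\mathcal E^2/k .$$
Comparing with (9) at $b=\hat\mu$ gives $d(\hat\mu,\mu)\le(1+\sqrt2)\,\mathcal E/k\le\frac52\,\mathcal E/k$, which is the stated bound. $\blacksquare$

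## 6. Remarks

**1. The choice of log map.** The Jankov–von Neumann theorem says that a Borel subset of a product of Polish spaces has a universally measurable selection over its projection. So a measurable choice of geodesics exists. For fixed $v$, almost surely all geodesics from $\mu$ to $X$ have the same product with $v$. Otherwise the same selection theorem would give two choices of $U$ with different values of $\mathbb E\langle U,v\rangle$, contradicting Lemma 4(a). Hence every log map, including the one in [1], gives the same variables $f_b(X)$ up to null sets.

**2. Banach spaces.** The same argument gives the companion result [1, Theorem 5.1]. There $\mathcal X$ is a separable Banach space, and a measurable subgradient $g$ of $\|\cdot\|^2$ satisfies
$$\|y\|^2\ge\|x\|^2+g(x)(y-x)+\tfrac C2\|y-x\|^2 .$$
As in [1], we use the first-order condition $\mathbb E\,g(X-\mu)=0$, which for a nonsmooth norm is a condition on the choice of $g$. Then (1) holds with $k=C/2$ and $f_b(x)=g(x-\mu)(b-\mu)/(2r_b)$.

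To bound $R$, note that $\frac12(\|x+y\|^2+\|x-y\|^2)\ge\|x\|^2+\frac C2\|y\|^2$. Combined with $\|\alpha\|_*^2=\sup_x(2\alpha(x)-\|x\|^2)$, this gives
$$\tfrac12\big(\|\alpha+\beta\|_*^2+\|\alpha-\beta\|_*^2\big)\le\sup_{x,y}\big(2\alpha(x)+2\beta(y)-\|x\|^2-\tfrac C2\|y\|^2\big)=\|\alpha\|_*^2+\tfrac2C\|\beta\|_*^2 .$$
Apply this once for each sign $\xi_i$ and use $\|g(x)\|_*=2\|x\|$. The result is $R\le\sqrt{2nV/C}$, so Section 5 applies with $2V/C$ in place of $V$.
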